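\documentclass[a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fthm}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cH}{\mathcal H}
\newcommand{\m}{\mathfrak m}
\newcommand{\al}{\alpha}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\mult}{\mathrm{mult}}
\newcommand{\gdim}{\mathsf{gdim}\,}

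\title{An adic description of the Hodge ideals of\\ hyperelliptic theta divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the $p$-th Hodge ideal of the theta divisor of a hyperelliptic Jacobian is the $p$-th power of the ideal of its singular locus, for every $p$ and every genus. The same holds for the generic Hankel determinant. We also determine the Hodge filtration on the local cohomology along every Brill--Noether locus of a hyperelliptic curve: it is an intersection of Kashiwara--Malgrange filtrations along the strata. As an application, we show that the Hodge ideals and the higher multiplier ideals with coefficients in $(0,1]$ lie between two consecutive powers of the ideal of the singular locus, and we compute them near both ends of this interval.
\end{abstract}

\section*{Introduction}
Let $D$ be a reduced divisor on a smooth complex variety $X$. The sheaf $\cO_X(*D)$ of functions with poles along $D$ carries Saito's Hodge filtration \cite{Sai88,Sai90}. Musta\c{t}\u{a}--Popa \cite{MP19} recorded it in a sequence of ideals, the Hodge ideals, by writing
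$$F_p\,\cO_X(*D)=I_p(D)\otimes\cO_X((p+1)D)\hskip 5mm p\ge 0.$$
The ideal $I_0(D)$ is a multiplier ideal, and the later ones see finer properties of the singularities. One of their first applications was to theta divisors. The whole sequence is known for rather few classes of singularities. Among them are weighted homogeneous isolated singularities \cite{Zha21} and the generic determinant, for which Perlman--Raicu \cite{PR21} obtained intersections of symbolic powers by using the action of $GL_n\times GL_n$.

For a smooth projective curve $C$ of genus $g$, we set
$$W^k_e:=\{L\in\Pic^e(C)\mid h^0(L)>k\}\hskip 5mm\text{and}\hskip 5mm\Theta:=W^0_{g-1},$$
both with the reduced structure. When $C$ is general, the singularities of $\Theta$ are those of generic determinants. Hyperelliptic curves form the opposite extreme. Their local model is the generic Hankel determinant (cf.\ \cite{BD23}), whose symmetry group $GL_2$ has infinitely many orbits.

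Much is known about these singularities. Bressler--Brylinski \cite{BB98} studied the intersection complex of $\Theta$. Schnell--Yang \cite{SY22,SY23} constructed a log resolution and showed that the minimal exponent is $3/2$, which locates the first non-trivial Hodge ideal. Brogan \cite{Bro22} computed the nearby cycles of the Hankel determinant. Chen--Dirks--Olano--Raychaudhury \cite{CDOR26} bounded the generation level of the Hodge filtration for secant varieties of curves. To our knowledge, however, the sequence $I_p(\Theta)$ has not been determined once $\Theta$ has a triple point, that is, for any $g\ge5$.

Our main result settles this problem. From now on, $C$ is hyperelliptic of genus $g\ge3$, and $\cJ$ is the radical ideal of the singular locus $W^1_{g-1}$ of $\Theta$.

\begin{fthm}\label{fmain}
For each $p\ge0$, we have
$$I_p(\Theta)=\cJ^p.$$
A local function belongs to this ideal if and only if it vanishes to order at least $p\,(h^0(L)-1)$ at every $L\in\Theta$ in its domain.
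\end{fthm}

We obtain Theorem \ref{fmain} from the same assertion for Hankel determinants (Theorem \ref{power}). It implies a vanishing theorem for all powers of $\cJ$ (Corollary \ref{van}).

Our method also works in higher codimension. There the order of vanishing along a smooth subvariety is replaced by the Kashiwara--Malgrange filtration $V^\bullet$ (see \S\ref{Vfil}).

\begin{fthm}\label{fBN}
Assume that $\emptyset\ne W^k_e\ne\Pic^e(C)$. Let $\cH$ be the unique non-zero local cohomology sheaf of $\cO_{\Pic^e(C)}$ along $W^k_e$, and index its Hodge filtration so that it begins with $F_0$. Then a local section of $\cH$ belongs to $F_p\cH$ if and only if, for every $j\ge0$, it belongs to $V^{j-p}\cH$ along $W^{k+j}_e\setminus W^{k+j+1}_e$.
\end{fthm}

The local version of Theorem \ref{fBN} covers all secant varieties of rational normal curves (Theorem \ref{local}). For generic determinantal varieties, the Hodge filtration on local cohomology was found by Perlman \cite{Per24}.

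For a rational number $0<\al\le1$, we have the Hodge ideals $I_p(\al\Theta)$ \cite{MP20} and the higher multiplier ideals $\widetilde I_p(\al\Theta)$ \cite{Sai16,SY23}. Let $n=\lfloor(g+1)/2\rfloor$ be the largest multiplicity of $\Theta$.

\begin{fthm}\label{frat}
Let $p\ge1$, and let $I$ be either $I_p(\al\Theta)$ or $\widetilde I_p(\al\Theta)$. Then we have $\cJ^p\subset I\subset\cJ^{p-1}$, and
$$I=\begin{cases}\cJ^{p-1}&(0<\al\le\frac1n)\\ \cJ^p&(1-\frac1n<\al\le1).\end{cases}$$
\end{fthm}

Neither interval can be enlarged if the equality is to hold for all $p$ (Remark \ref{sharp}). For the remaining values of $\al$, we prove only the two inclusions.

The proofs rest on Saito's theorem that $\gr^F$ of a Hodge module is Cohen--Macaulay. On a cone, it shows that the Hodge filtration at the vertex is decided at a generic covector. For Hankel matrices such a covector is a binary form with distinct roots, and there a Koszul complex that computes $\gr^F$ becomes a resolution.

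Section one collects the background and the local models. Section two proves a criterion for cones and deduces Theorem \ref{fBN}. Section three is devoted to Theorem \ref{fmain}, and section four to Theorem \ref{frat}.

\section{Preliminaries}
We work over $\C$, with algebraic left $\cD$-modules. On an affine variety, we identify a quasi-coherent sheaf with its global sections. If $M=\bigoplus_{i\in\Z}M_i$ has finite-dimensional pieces, then we write $\gdim M:=\sum_iq^i\dim M_i$. A binomial coefficient with a negative lower entry is zero.

\subsection{Hodge modules}\label{HM}
Let $X$ be a smooth connected variety.

\begin{thm}[Saito \cite{Sai88,Sai90}]\label{saito}
\
\begin{enumerate}
\item Morphisms of mixed Hodge modules are strict for the Hodge filtration;
\item If $(M,F)$ underlies a non-zero mixed Hodge module on $X$, then $\gr^FM$ is a Cohen--Macaulay $\cO_{T^*X}$-module of dimension $\dim X$. In particular, it has no non-zero submodule with support of smaller dimension;
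\item The filtered direct image of a polarizable pure Hodge module by a projective morphism is strict. Its cohomology modules are pure, and they are direct sums of pure Hodge modules with strict support.
\end{enumerate}
\end{thm}

For an irreducible closed subvariety $Z\subset X$, let $\cL(Z)$ be the simple $\cD_X$-module underlying the intersection complex $\mathrm{IC}_Z$. We index its Hodge filtration so that $F_0$ is the first non-zero step at the generic point of $Z$. In Saito's indexing for right modules, the first step of the Tate twist $\mathrm{IC}_Z(-k)$ has index $-\dim Z-k$.

Suppose that $\mathrm{IC}_Z=\Q_Z[\dim Z]$. By duality, $\cH^i_Z(\cO_X)$ then vanishes unless $i=\mathrm{codim}\,Z$. In that degree it is $\cL(Z)$, with the same Hodge filtration up to a shift. If moreover $Z=D$ is a divisor, then we have a strict exact sequence
\begin{equation}
0\longrightarrow\cO_X\longrightarrow\cO_X(*D)\longrightarrow\cL(D)\longrightarrow0,\label{ses}
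\end{equation}
where $F_{-1}\cO_X=0$ and $F_0\cO_X=\cO_X$.

\subsection{Kashiwara--Malgrange filtrations}\label{Vfil}
Let $\Sigma\subset X$ be a smooth subvariety, cut out locally by coordinates $t_1,\ldots,t_c$. A $\cD_X$-module underlying a mixed Hodge module has a decreasing filtration $V^\bullet$ along $\Sigma$ \cite{Kas83}. We normalize it as in \cite{BMS06}: it is the unique good filtration along $\Sigma$ for which $\sum_i\partial_{t_i}t_i-\al$ is nilpotent on $\gr^\al_V$.

If $X$ is a vector space, then we call a coherent $\cD_X$-module $M$ \emph{graded} when $M=\bigoplus_{i\in\Z}M_i$ and the Euler operator $\sum_jx_j\partial_{x_j}$ acts on $M_i$ by $i$. By uniqueness, its filtration along the origin is
\begin{equation}
V^\al M=M_{\ge\al-\dim X}.\label{Vgraded}
\end{equation}

Now let $D$ be a divisor with a reduced equation $f$. On $\cO_X[f^{-1},s]f^s$ we have the operator $t\cdot u(s)f^s=fu(s+1)f^s$, and the operator $\partial_t$ determined by $s=-\partial_tt$. We set
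$$B_f:=\bigoplus_{j\ge0}\cO_X\,\partial_t^jf^s,\hskip 5mm\text{where}\hskip 3mm\partial_t^jf^s=(-1)^js(s-1)\cdots(s-j+1)f^{-j}f^s.$$
Let $F_pB_f$ be the sum of the terms with $j\le p$. It consists of the elements of $B_f$ of degree at most $p$ in $s$. We write $V^\al$ for the filtration of $B_f$ along $t=0$. Each $V^\al$ is a $\cD_X[s]$-submodule.

\begin{thm}[Kashiwara \cite{Kas83}, Malgrange \cite{Mal83}; see also \cite{Sai88} \S3]\label{KM}
\
\begin{enumerate}
\item We have $f^s\in V^{>0}$, and $t:V^\al\to V^{\al+1}$ is bijective for $\al>0$;
\item The module $\cO_X[f^{-1},s]f^s$ has an exhaustive filtration along $t=0$, whose steps for $\al>0$ are the same $V^\al$. For every $\beta$, the operator $s+\beta$ is nilpotent on its graded piece of index $\beta$;
\item For $0<\al\le1$, the module $V^\al/V^{>\al}$ corresponds to the part of the nearby cycles of $f$ with monodromy eigenvalue $\exp(-2\pi\sqrt{-1}\al)$.
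\end{enumerate}
\end{thm}

We set $U^\al_p:=F_pB_f\cap V^\al$ and $\ev_\al(u(s)f^s):=u(-\al)$.

\begin{thm}[Musta\c{t}\u{a}--Popa \cite{MP20}]\label{MP}
For each rational $\al>0$ and $p\ge0$, we have $I_p(\al D)=f^p\cdot\ev_\al(U^\al_p)$.
\end{thm}

\begin{defn}[Saito \cite{Sai16}, Schnell--Yang \cite{SY23}]
For $0<\al\le1$, the higher multiplier ideal $\widetilde I_p(\al D)$ consists of the top coefficients $v_p$ of the elements $\sum_{j\le p}v_j\partial_t^jf^s$ of $U^\al_p$.
\end{defn}

Both kinds of ideals are independent of the equation $f$. They commute with pullback by smooth morphisms, and so do the filtrations $F$ and $V$ above.

\subsection{Hankel determinantal varieties}\label{hankel}
Let $R_d$ be the space of binary forms of degree $d$. We set $X_d:=R_d^*$, with the coordinates $x_0,\ldots,x_d$ given by the monomials. For $P\in R_r$ and $h\in X_d$, we define $P\cdot h\in X_{d-r}$ by $(P\cdot h)(G):=h(PG)$. If $a+b=d+2$, then the map $R_{a-1}\ni P\mapsto P\cdot h\in X_{b-1}$ is represented by the Hankel matrix
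$$H_{a,b}:=(x_{i+j})_{0\le i<a,\,0\le j<b}.$$

\begin{thm}[Gruson--Peskine \cite{GP82}, see also \cite{Eis88}]\label{GP}
Let $0\le2r\le d$. The $(r+1)$-minors of $H_{a,b}$ generate the same prime ideal for all $a,b>r$ with $a+b=d+2$. Its zero set $\sigma_r\subset X_d$ has dimension $2r$.
\end{thm}

We have $\sigma_0=\{0\}$, and the other $\sigma_r$ are the cones over the rational normal curve and its secant varieties. We set $\Sigma_r:=\sigma_r\setminus\sigma_{r-1}$, where $\sigma_{-1}=\emptyset$.

\begin{lem}[cf.\ \cite{Bro22}]\label{product}
For $d\ge2$, there is an isomorphism $\{x_0\ne0\}\cong\C^\times\times\C\times X_{d-2}$ that carries $\sigma_r$ to $\C^\times\times\C\times\sigma_{r-1}$ for all $r$. The $SL_2$-translates of this open set cover $X_d\setminus\{0\}$. Hence $X_d$ near a point of $\Sigma_j$ is isomorphic to $\C^{2j}\times X_{d-2j}$ near a point of $\C^{2j}\times\{0\}$, with $\sigma_r$ corresponding to $\C^{2j}\times\sigma_{r-j}$ for all $r\ge j$.
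\end{lem}

\begin{proof}
We set $x(z):=\sum_ix_iz^i$, and let $y(z)=\sum_iy_iz^i$ be its inverse modulo $z^{d+1}$. Then $y_0\ne0,y_1,\ldots,y_d$ are coordinates on $\{x_0\ne0\}$. Let $r\ge1$. A point lies in $\sigma_r$ if and only if $Px\equiv Q$ for some non-zero pair of polynomials with $\deg P\le r$ and $\deg Q\le r-1$. This congruence is equivalent to $Qy\equiv P$. It is solvable if and only if the coefficients of $z^{r+1},\ldots,z^d$ in $Qy$ vanish for some $Q\ne0$ of degree at most $r-1$. This means that $(y_2,\ldots,y_d)\in\sigma_{r-1}$.

The translates cover $X_d\setminus\{0\}$ because the $d$-th powers span $R_d$. The last assertion follows by applying the first one $j$ times.
\end{proof}

For $n\ge1$, we set $f_n:=\det H_{n,n}$, and we write $D_n:=\sigma_{n-1}\subset X_{2n-2}$ for its divisor. By Lemma \ref{product}, the divisor $D_n$ is a product of $D_m$ with a smooth variety along $\Sigma_{n-m}$, so it has multiplicity $m$ there. Thus its singular locus is $\sigma_{n-2}$. We denote the ideal of this locus by $J_n$ (so that $J_1=(1)$).

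\subsection{Brill--Noether loci of hyperelliptic curves}
The relation between these loci and Hankel matrices is known (cf.\ \cite{BD23,SY22}). We prove it in the form that we use.

\begin{prop}\label{model}
Let $L\in\Pic^e(C)$ have $h^0(L)=a\ge1$ and $h^1(L)=b\ge1$, and set $d=a+b-2$. There are smooth morphisms of pointed varieties
$$(\Pic^e(C),L)\longleftarrow(Z,o)\longrightarrow(X_d,0)$$
such that $W_e^{a-1-r}$ and $\sigma_r$ have the same preimage for $0\le r<\min(a,b)$.
\end{prop}

\begin{proof}
Let $\varphi:C\to\bP^1$ be the double cover. The values of $h^0$ and $h^1$ force
$$E:=\varphi_*L\cong\cO(a-1)\oplus\cO(-b-1).$$
We have two morphisms to the smooth stack of rank two bundles on $\bP^1$. One is $\varphi_*$, defined on $\Pic^e(C)$. The other sends $h\in X_d=H^1(\cO(-a-b))$ to the corresponding extension $E_h$ of $\cO(a-1)$ by $\cO(-b-1)$. The latter is smooth at $0$, since its Kodaira--Spencer map identifies $X_d$ with $H^1(\mathcal End\,E)$.

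The Kodaira--Spencer map of the former is $H^1(\varphi_*\cO_C)\to H^1(\mathcal End\,E)$. If it is not surjective, then Serre duality gives a non-zero $\nu\in H^0(\mathcal End\,E\otimes\cO(-2))$ that is orthogonal to $\varphi_*\cO_C$ under the trace form. Every non-zero section of $\mathcal End\,E\otimes\cO(-2)$ is generically nilpotent of rank one, with kernel and image the line given by $\cO(a-1)$. The orthogonality says that this line is stable under the field $\C(C)$. This is impossible, as the line has dimension one over $\C(\bP^1)$. Hence $\varphi_*$ is smooth at $L$.

We take $Z$ to be a neighborhood of a point over $(L,0)$ in the fiber product. The long exact sequence gives $h^0(E_h)=a-\mathrm{rank}\,H_{a,b}(h)$, and Theorem \ref{GP} completes the proof.
\end{proof}

\section{The Hodge filtration}
In this section $X$ is a vector space, $A=\C[X]$, and $\m\subset A$ is the ideal of the origin. We have $\C[T^*X]=A\otimes\C[X^*]$, where $\C[X^*]$ consists of the symbols of the operators with constant coefficients.

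\subsection{The tightness property}

\begin{defn}\label{tight}
Let $(M,F)$ underlie a mixed Hodge module on $X$. Assume that $M$ is graded and that each $F_pM$ is a graded subspace. Fix $c\in\Z$. The \emph{excess} of an element of degree $i$ in $\gr^F_pM$ is $i+p+c$. We say that $M$ is \emph{$c$-tight} if:
\begin{enumerate}
\item No non-zero element of $\gr^FM$ has negative excess;
\item There is a non-constant homogeneous $\Delta\in\C[X^*]$ such that every element of positive excess is killed by a power of $\Delta$.
\end{enumerate}
\end{defn}

\begin{rem}\label{stable}
{\bf 1)} The action of $\C[X^*]$ preserves the excess. {\bf 2)} Tightness passes to filtered direct summands. It also passes to extensions of mixed Hodge modules whose filtration is graded, by Theorem \ref{saito} 1). {\bf 3)} The module $\cO_X$ is $c$-tight for $c\ge0$, since linear symbols act by zero on $\gr^F\cO_X$.
\end{rem}

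\begin{prop}\label{crit}
Let $M$ be $c$-tight. Then $u\in M$ belongs to $F_pM$ if and only if $u\in M_{\ge-p-c}$ and the restriction of $u$ to $X\setminus\{0\}$ belongs to $F_p$.
\end{prop}

\begin{proof}
The last condition says that $\m^ku\subset F_pM$ for $k\gg0$. So each of the conditions defines a graded submodule, and we can assume that $u$ is non-zero and homogeneous of degree $i$. Let $p'$ be minimal such that $u\in F_{p'}M$, and let $\bar u\ne0$ be the class of $u$ in $\gr^F_{p'}M$.

If $p'\le p$, then Definition \ref{tight} 1) gives $i\ge-p'-c\ge-p-c$.

Conversely, suppose that $u$ satisfies the two conditions and that $p'>p$. Then $\bar u$ is killed by a power of $\m$. Its excess is $i+p'+c>i+p+c\ge0$, so it is also killed by a power of $\Delta$. Hence $\bar u$ generates a submodule supported on a proper closed subset of $\{0\}\times X^*$. This contradicts Theorem \ref{saito} 2).
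\end{proof}

\subsection{A Koszul complex}
We now take $X=X_d$ and $0\le2r\le d$. We set
$$c:=d-r+1\hskip 5mm\text{and}\hskip 5mm\cL_r:=\cL(\sigma_r).$$
Let $\bP\cong\bP^r$ be the space of lines in $R_r$, and let $N:=X_{d-r}\otimes\cO_\bP(1)$. The map $(h,P)\mapsto P\cdot h$ is a surjection from the trivial bundle $X\times\bP$ onto the rank $c$ bundle $N$. Its kernel
$$Y:=\{(h,[P])\in X\times\bP\mid P\cdot h=0\}$$
is a vector bundle of rank $r$ over $\bP$. Let $\pi:Y\to X$ be the projection.

The module $\cL(Y)=\cH^c_Y(\cO_{X\times\bP})$ has the pole order filtration as its Hodge filtration. We filter its relative de Rham complex by placing $\Omega_\bP^{r-i}\otimes F_{p-i}\cL(Y)$ in cohomological degree $-i$. Let $(\cP_r,F)$ be the zeroth direct image of this filtered complex on $X$. It underlies $\cH^0\pi_*\Q_Y[2r]$. The scaling action on $X$ makes $\cP_r$ and all $F_p\cP_r$ graded.

\begin{lem}[cf.\ \cite{BB98,Bro22}]\label{dec}
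We have $\mathrm{IC}_{\sigma_r}=\Q_{\sigma_r}[2r]$. There is an isomorphism $\cP_r\cong\bigoplus_{j=0}^r\cL_j$ of $\cD_X$-modules under which
$$F_p\cP_r\cong\bigoplus_{j=0}^rF_{p-r+j}\,\cL_j.$$
\end{lem}

\begin{proof}
By Theorem \ref{GP}, the map $\pi$ is a $\bP^{r-j}$-bundle over $\Sigma_j$, which has codimension $2(r-j)$ in $\sigma_r$. So $\pi$ is semismall, every stratum is relevant, and the fibers are irreducible. The decomposition theorem for semismall maps \cite{BM83} and Theorem \ref{saito} 3) give
$$\pi_*\Q_Y[2r]\cong\bigoplus_{j=0}^r\mathrm{IC}_{\sigma_j}(j-r),$$
where the Tate twists are dictated by purity. At a point of $\Sigma_i$, the stalk on the left has dimension $r-i+1$. Each of the $r-i+1$ summands with $j\ge i$ has a non-zero stalk there in its lowest degree. So all these stalks are one-dimensional, which proves the first assertion.

We have $F_{-1}\cP_r=0$, while $F_0\cP_r\cong\pi_*\omega_Y$ is non-zero at the generic point of $\sigma_r$. So our indexing on $\cP_r$ restricts to that on $\cL_r$. By \S\ref{HM}, the $j$-th summand begins at Saito's index $-r-j$, which is $r-j$ steps later than the $r$-th summand.
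\end{proof}

Strictness allows us to compute $\gr^F\cP_r$ from the associated graded complex, as in Laumon's formula \cite{Lau83}. We obtain $\gr^F_p\cP_r=\mathbb H^0(\bP,K_p)$, where
\begin{equation}
K_p^{-i}=\Omega^{r-i}_\bP\otimes\det N\otimes\Sym^{p-i}N\otimes\Sym^\bullet Y^*\hskip 5mm0\le i\le\min(p,r).\label{K}
\end{equation}

\begin{prop}\label{istight}
The modules $\cP_r$ and $\cL_r$ are $c$-tight.
\end{prop}

\begin{proof}
By Lemma \ref{dec}, it suffices to treat $\cP_r$. Locally on $\bP$, the subbundle $Y$ is cut out by $c$ equations $t_1,\ldots,t_c$ that are linear in $h$, and $F_0\cL(Y)$ is generated by the class of $1/(t_1\cdots t_c)$. Hence the part of (\ref{K}) that comes from $\Sym^kY^*$ has degree $k-c-(p-i)$. Its excess is $k+i\ge0$. This proves the first condition.

For the second condition, we describe the differential of $K:=\bigoplus_pK_p$. The module $\gr^F\cL(Y)$ is the pullback of $\det N$ to the conormal bundle $T:=Y\times_\bP N^*$. We write a point of $T$ as $(h,P\otimes G)$ with $G\in R_{d-r}$. The covector that it represents is the differential of the function $(h,P)\mapsto h(PG)$. Its component along $X$ is $PG\in R_d=X^*$, and its component along $\bP$ is
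$$\eta:R_r/\C P\ni P'\mapsto h(P'G).$$
Thus $K$ is the direct image under the affine map $T\to\bP$ of the Koszul complex $(\Omega_\bP^\bullet\otimes\det N,\ \eta\wedge)$, and $\C[X^*]$ acts through the map $P\otimes G\mapsto PG$.

We choose a non-constant homogeneous $\Delta\in\C[R_d]$ that vanishes on all forms with a repeated factor. If $\Delta(PG)\ne0$, then $P$ and $G$ are coprime. So $PR_{d-r}\cap GR_r=\C PG$, and counting dimensions gives
$$PR_{d-r}+GR_r=R_d.$$
Therefore the linear map $h\mapsto\eta$ from the fiber of $Y$ to the fiber of $\Omega^1_\bP$ is injective. Both have dimension $r$, so it is bijective. It follows that over $\{\Delta\ne0\}$ the Koszul complex resolves a line bundle on $\{h=0\}$, namely the part with $i=k=0$. Hence the part of $K[\Delta^{-1}]$ of positive excess is exact. Cohomology commutes with inverting $\Delta$, and the second condition follows.
\end{proof}

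\begin{prop}\label{gen}
For each $p\ge0$, the $A$-module $\gr^F_p\cL_r$ is generated by its part of degree $-p-c$. This part has dimension
$$\binom{p+d-r}{p}\binom{p+d-r}{r}-\binom{p+d-r}{p-1}\binom{p+d-r}{r-1}.$$
\end{prop}

\begin{proof}
The algebra $\Sym^\bullet Y^*$ has a Koszul resolution with terms $\wedge^kN^*\otimes A$ ($0\le k\le c$). This gives a resolution of $K_p^{-i}$ whose $k$-th term is a direct sum of copies of
$$\Omega_\bP^{r-i}(\ell)\otimes A,\hskip 5mm\text{where}\hskip 3mm\ell=(c-k)+(p-i)\ge0.$$
If $\ell>0$, then this term has no higher cohomology by Bott's formula. If $\ell=0$, then $k=c>r=\dim\bP$. In both cases, the $k$-th term has no cohomology in degrees $\ge\max(k,1)$. Consequently $K_p^{-i}$ has no higher cohomology, and its sections come from the term with $k=0$. So $\gr^F_p\cP_r$ is a quotient of $H^0(K_p^0)$, and it is generated in excess zero. The same holds for its direct summand $\gr^F_p\cL_r$.

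By (\ref{K}), the part of $\gr^F_p\cP_r$ of excess zero is
$$H^0(\bP,\omega_\bP\otimes\det N\otimes\Sym^pN)\cong\Sym^pX_{d-r}\otimes H^0(\bP,\cO(p+d-2r)).$$
Its dimension is $\binom{p+d-r}{p}\binom{p+d-r}{r}$. This settles the case $r=0$. For $r\ge1$, Lemma \ref{dec} gives
$$\gr^F_p\cP_r\cong\gr^F_p\cL_r\oplus\gr^F_{p-1}\cP_{r-1}.$$
This respects degrees, since they are the eigenvalues of the Euler operator. Replacing $(p,r)$ by $(p-1,r-1)$ does not change $p+c$, so we obtain the formula by subtraction.
\end{proof}

\subsection{The main theorem}

\begin{thm}\label{local}
Let $0\le2r\le d$. The only non-zero local cohomology sheaf of $\cO_{X_d}$ along $\sigma_r$ is $\cL_r$. A local section of $\cL_r$ belongs to $F_p\cL_r$ if and only if it belongs to $V^{r-j-p}\cL_r$ along $\Sigma_j$ for every $0\le j\le r$.
\end{thm}

\begin{proof}
The first assertion follows from Lemma \ref{dec} and \S\ref{HM}. We prove the second by induction on $r$. On $X_d\setminus\{0\}$, it is vacuous if $r=0$, and it follows from Lemma \ref{product} and the induction hypothesis if $r\ge1$. Along the origin, (\ref{Vgraded}) gives
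$$V^{r-p}\cL_r=(\cL_r)_{\ge r-p-(d+1)}=(\cL_r)_{\ge-p-c}.$$
Hence Proposition \ref{crit} and Proposition \ref{istight} extend the assertion to $X_d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fBN}]
Let $L\in W^k_e$, and set $a=h^0(L)>k$ and $b=h^1(L)$. Since $W^k_e\ne\Pic^e(C)$, we have $k\ge0$ and $g-e+k\ge1$. By Riemann--Roch, $r:=a-1-k$ then satisfies $0\le r<\min(a,b)$. Proposition \ref{model} matches $W^{k+j}_e$ with $\sigma_{r-j}$ for every $j$. The assertion can be checked after a smooth surjective pullback, so it follows near $L$ from Theorem \ref{local}.
\end{proof}

\section{The Hodge ideals}
We now specialize the previous section to $d=2n-2$ and $r=n-1$. Then we have $\sigma_r=D_n$ and $c=n$.

\begin{prop}\label{order}
For each $n\ge1$ and $p\ge0$, we have
$$I_p(D_n)=\{w\in A\mid\mult_x\,w\ge p\,(\mult_x\,D_n-1)\hskip 2mm\text{for every}\hskip 2mm x\in D_n\}.$$
\end{prop}

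\begin{proof}
The right hand side is the intersection over $2\le m\le n$ of the $p(m-1)$-th symbolic powers of the ideals of $\sigma_{n-m}$. In particular, its formation commutes with smooth pullback. We use induction on $n$. The divisor $D_1$ is smooth, and both sides are the unit ideal. For $n\ge2$, the two sides agree away from the origin by Lemma \ref{product}.

The Hodge filtration on $\cO(*D_n)$ is invariant under scaling. By (\ref{ses}), Remark \ref{stable} and Proposition \ref{istight}, this module is $n$-tight. The fraction $w/f_n^{p+1}$ lies in degrees $\ge-p-n$ if and only if $w\in\m^{p(n-1)}$. Now Proposition \ref{crit} gives the result.
\end{proof}

\begin{thm}\label{power}
For each $n\ge1$ and $p\ge0$, we have $I_p(D_n)=J_n^p$.
\end{thm}

\begin{proof}
The cases $n=1$ and $p=0$ follow from Proposition \ref{order}. Let $n\ge2$ and $p\ge1$, and abbreviate $I_p(D_n)$ by $I_p$.

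The ideal $J_n$ is generated by the maximal minors of $H_{n+1,n-1}$, which have degree $n-1$. On $\Sigma_{n-m}$ this matrix has rank at most $n-m$, so the minors vanish to order at least $m-1$ there. Hence $J_n^p\subset I_p$ by Proposition \ref{order}.

By (\ref{ses}), division by $f_n^{p+1}$ identifies $I_p/f_nI_{p-1}$ with $\gr^F_p\cL_{n-1}$. By Proposition \ref{gen}, this quotient is generated in degree $p(n-1)$. The submodule $f_nI_{p-1}$ lies in degrees $\ge n+(p-1)(n-1)>p(n-1)$. Therefore
\begin{align}\nonumber
\dim\,(I_p)_{p(n-1)}&=\binom{p+n-1}{p}^2-\binom{p+n-1}{p-1}\binom{p+n-1}{p+1}\\
&=\frac1{p+1}\binom{p+n}{p}\binom{p+n-1}{p}.\label{count}
\end{align}

The maximal minors of $H_{n+1,n-1}$ are, up to sign, the Pl\"ucker coordinates of the rational map
$$X_{2n-2}\dashrightarrow\mathrm{Gr}(2,R_n),\hskip 5mm h\mapsto\{P\in R_n\mid P\cdot h=0\}.$$
This map is dominant. Indeed, if $P,Q\in R_n$ are coprime, then the quotient of the ring of binary forms by $(P,Q)$ is Gorenstein with socle in degree $2n-2$, and a non-zero functional $h$ on the socle is sent to $\C P+\C Q$. Hence $(J_n^p)_{p(n-1)}$ is isomorphic to the degree $p$ part of the Pl\"ucker algebra. This is the irreducible $GL_{n+1}$-module of highest weight $(p,p,0,\ldots,0)$, whose dimension is (\ref{count}) by Weyl's formula.

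Thus $J_n^p$ and $I_p$ agree in degree $p(n-1)$, and so $I_p=J_n^p+f_nI_{p-1}$. Since $f_n\in J_n$, induction on $p$ finishes the proof.
\end{proof}

\begin{rem}
Comparing Proposition \ref{order} with Theorem \ref{power}, we recover Conca's decomposition of $J_n^p$ into symbolic powers \cite{Con98}.
\end{rem}

\begin{proof}[Proof of Theorem \ref{fmain}]
For $L\in\Theta$, we have $h^0(L)=h^1(L)=:m$. By Proposition \ref{model}, the divisor $\Theta$ near $L$ and the divisor $D_m$ near $0$ have a common smooth pullback. On it $\cJ$ corresponds to $J_m$, and $\mult_L\Theta=m$. We conclude by Theorem \ref{power} and Proposition \ref{order}.
\end{proof}

\begin{cor}\label{van}
For each $p\ge0$, $i>0$, and each topologically trivial line bundle $\xi$ on $\Pic^{g-1}(C)$, we have
$$H^i(\Pic^{g-1}(C),\cJ^p\otimes\cO((p+1)\Theta)\otimes\xi)=0.$$
\end{cor}

\begin{proof}
For every reduced ample divisor on an abelian variety, this vanishing holds with the $p$-th Hodge ideal in place of $\cJ^p$ \cite[\S28]{MP19}. Now we apply Theorem \ref{fmain}.
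\end{proof}

\section{The ideals with rational coefficients}
We keep the notation of the last section, and apply \S\ref{Vfil} to $f=f_n$. We grade $A[f^{-1},s]f^s$ by giving degree zero to $s$ and $f^s$. Each $V^\al$ is graded by the uniqueness of the filtration, so $U_p^\al$ is a finitely generated graded $A$-module. Throughout, $\al\in(0,1]$ is rational.

The following observation is due to Davis--Yang \cite{DY25}. We include its short proof.

\begin{lem}\label{flat}
The kernel of $\ev_\al$ on $V^\al$ is $(s+\al)V^\al$, and its kernel on $U_p^\al$ is $(s+\al)U^\al_{p-1}$. Consequently, we have
\begin{equation}
\gdim I_p(\al D_n)=\gdim\widetilde I_p(\al D_n)=q^{np}\left(\gdim U^\al_p-\gdim U^\al_{p-1}\right).\label{same}
\end{equation}
\end{lem}

\begin{proof}
An element of the kernel has the form $(s+\al)v$ with $v\in A[f^{-1},s]f^s$. By Theorem \ref{KM} 2), the operator $s+\al$ is injective on the quotient of this module by $V^\al$. So $v\in V^\al$, and its degree in $s$ is one less. This proves the first assertion. Together with Theorem \ref{MP}, it gives (\ref{same}) for $I_p$. For $\widetilde I_p$, we use $U^\al_p/U^\al_{p-1}\cong f^{-p}\widetilde I_p(\al D_n)$.
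\end{proof}

\begin{lem}\label{nojump}
We have $V^\al=V^1$ if $\al>1-\frac1n$, and $V^\al=V^{>0}$ if $\al\le\frac1n$.
\end{lem}

\begin{proof}
Near a point of $D_n$, the function $f$ is a unit times $f_m$ for some $m\le n$ by Lemma \ref{product}. Since $f_m$ is homogeneous of degree $m$, the unit can be absorbed by an analytic change of coordinates, and the local monodromy has order dividing $m$. By Theorem \ref{KM} 3), every jump of $V^\bullet$ in $(0,1)$ has denominator at most $n$. So it lies in $[\frac1n,1-\frac1n]$.
\end{proof}

\begin{lem}\label{unip}
For each $p\ge0$, we have an exact sequence of graded modules
$$0\longrightarrow U^1_{p-1}\stackrel{s+1}{\longrightarrow}F_pB_f\cap V^{>1}\stackrel{\ev_1}{\longrightarrow}fA\longrightarrow0.$$
\end{lem}

\begin{proof}
We have $V^{>1}=tV^{>0}$. For $u(s)f^s\in B_f$, we have $u(0)\in A$ and $\ev_1(t\cdot u(s)f^s)=fu(0)$. Since $f^s\in V^{>0}$, the map $\ev_1$ sends both $V^{>1}$ and $F_pB_f\cap V^{>1}$ onto $fA$. By Lemma \ref{flat}, it remains to prove that $(s+1)V^1\subset V^{>1}$.

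We set $\psi:=V^1/V^{>1}$. The $\cD_X$-linear map $f^{-1}\ev_1:V^1\to\cO(*D_n)$ is surjective by Theorem \ref{MP}. Its kernel is $(s+1)V^1$, and it sends $V^{>1}$ onto $A$. Hence
$$\psi/(s+1)\psi\cong\cO(*D_n)/\cO\cong\cL_{n-1},$$
which is simple with support $D_n$. Its quotient $(s+1)\psi/(s+1)^2\psi$ vanishes at the smooth points of $D_n$, so it is zero. As $s+1$ is nilpotent on $\psi$, we conclude that $(s+1)\psi=0$.
\end{proof}

\begin{thm}\label{rat}
Let $p\ge1$, and let $I$ be either $I_p(\al D_n)$ or $\widetilde I_p(\al D_n)$. Then we have $I=J_n^p$ if $\al>1-\frac1n$, and $I=J_n^{p-1}$ if $\al\le\frac1n$. For every $\al\in(0,1]$, we have $J_n^p\subset I\subset J_n^{p-1}$.
\end{thm}

\begin{proof}
We set $k:=p$ in the first case and $k:=p-1$ in the second. We begin by proving
\begin{equation}
\gdim I=\gdim J_n^k.\label{hilb}
\end{equation}
In the first case, $U^\al_\bullet=U^1_\bullet$ by Lemma \ref{nojump}, so (\ref{hilb}) follows from (\ref{same}) and Theorem \ref{power}. In the second case, $t$ maps $V^\al$ bijectively onto $V^{>1}$. It preserves the degree in $s$ and raises the grading by $n$. Hence Lemma \ref{unip} gives
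$$q^n\,\gdim U^\al_j=\gdim U^1_{j-1}+\gdim fA\hskip 5mm j\ge0.$$
We subtract the equation for $j=p-1$ from that for $j=p$. By (\ref{same}), we obtain $\gdim I=\gdim I_{p-1}(D_n)$, which is (\ref{hilb}).

The hypothesis on $\al$ remains true if we replace $n$ by any $m\le n$. By (\ref{hilb}) for $D_m$, the corresponding ideal of $D_m$ lies in degrees $\ge k(m-1)$. By Lemma \ref{product}, every element of $I$ therefore vanishes to order at least $k(m-1)$ along $\Sigma_{n-m}$. Proposition \ref{order} and Theorem \ref{power} give $I\subset J_n^k$, and (\ref{hilb}) forces equality.

We turn to the last assertion. For $\widetilde I_p(\al D_n)$, it holds because these ideals decrease as $\al$ grows. For $I_p(\al D_n)$, we note that a polynomial in $s$ has all its coefficients in a subspace as soon as infinitely many of its values lie there. So the two equalities and Lemma \ref{nojump} imply
\begin{equation}
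f^pU_p^{1/n}\subset J_n^{p-1}[s]f^s\hskip 5mm\text{and}\hskip 5mm f^pU^1_p\subset J_n^p[s]f^s.\label{coeff}
\end{equation}
Since $U_p^\al\subset U_p^{1/n}$, the first inclusion yields $I_p(\al D_n)\subset J_n^{p-1}$.

Finally, let $w\in J_n^p$ be homogeneous. In each degree, the right hand side of the second inclusion in (\ref{coeff}) is a free $\C[s]$-module of finite rank. The submodule $f^p\C[s]U^1_p$ has full rank in it, because $\ev_1$ maps it onto $J_n^p$. Hence there is a non-zero $b(s)\in\C[s]$ such that
$$b(s)\,wf^{-p}f^s\in\C[s]U^1_p\subset\C[s]U^\al_p.$$
Every element of $\C[s]U_p^\al$ has the form $u_0+(s+\al)u_1$ with $u_0\in U_p^\al$ and $u_1\in\C[s]U_p^\al$. If $\ev_\al$ kills it, then $u_0\in(s+\al)U^\al_{p-1}$ by Lemma \ref{flat}, so it is divisible by $s+\al$ inside $\C[s]U^\al_p$. We can therefore remove the factors $s+\al$ from $b(s)$ and remain in $\C[s]U^\al_p$. Applying $\ev_\al$ and Theorem \ref{MP}, we obtain $w\in I_p(\al D_n)$.
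\end{proof}

\begin{proof}[Proof of Theorem \ref{frat}]
By Proposition \ref{model}, the local model of $\Theta$ at $L$ is $D_m$ with $m=h^0(L)$. Clifford's theorem gives $m\le n$. The two intervals for $n$ are contained in those for $m$, so Theorem \ref{rat} applies at every point.
\end{proof}

\begin{rem}\label{sharp}
The primitive $n$-th roots of unity are monodromy eigenvalues of $f_n$ at the origin \cite{Bro22}. Hence $V^\bullet$ does jump at $\frac1n$ and at $1-\frac1n$ when $n\ge2$. By (\ref{same}), if $\al$ lies outside one of the two intervals, then the corresponding equality in Theorem \ref{rat} fails for some $p$. The same applies to Theorem \ref{frat}, since $\Theta$ has a point of multiplicity $\lfloor(g+1)/2\rfloor$.
\end{rem}

\end{document}
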